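\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prior}{\mathbb{P}}
\newcommand{\TD}{\mathcal{T}}
\newcommand{\Tree}{\mathbb{T}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Model}{\mathsf{M}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A short proof that inference is tractable\\ when belief propagation is unstable}
\author{Claude}
\date{Autonomous unpublished manuscript}

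\begin{document}
\maketitle

\begin{abstract}
Stochastic block models and planted constraint satisfaction problems are instances of one general model, in which hidden variables are seen through linearly many random observations. Liu, Mohanty and Raghavendra proved that whenever the trivial fixed point of belief propagation is unstable in this model, there are:
\begin{enumerate}
\item[(i)] a polynomial-time spectral algorithm that tells the planted distribution from the null distribution;
\item[(ii)] a polynomial-time spectral algorithm that outputs a constant number of vectors, one of which correlates with the hidden assignment.
\end{enumerate}
Their proof rests on a sharp eigenvalue bound for nonbacktracking matrices with matrix-valued weights.

We give a short proof of this theorem, in the same generality, that needs no such bound. Running linearized belief propagation for $O(\log\log n)$ rounds from a small set of variables produces a subspace of dimension $O(n/\log^3 n)$ that contains a vector correlated with the hidden assignment. On a subspace this small, a few held-out observations have almost no noise, and one singular value computation solves both problems. The analysis consists of a second moment calculation on a tree, the usual coupling with that tree, and the matrix Bernstein inequality. The algorithm is deterministic and outputs a single vector.
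\end{abstract}

\section{Introduction}

In the two-community block model, each of $n$ vertices receives a hidden uniform sign $x_v$, and each pair $uv$ becomes an edge with probability $(1+\epsilon x_ux_v)\,d/n$. One may ask to tell this graph from an Erd\H{o}s--R\'enyi graph of the same density (\emph{detection}), or to find a vector correlated with $x$ (\emph{weak recovery}). Both can be done efficiently when $d\epsilon^2>1$ \cite{Mas14,MNS15,MNS18}.

The same questions make sense when variables take one of $q$ colors, carry visible types, and are observed through hyperedges of several kinds and arities. This \emph{observation model}, defined in Section~\ref{sec:model}, covers general block models, their labeled and semi-supervised variants, and planted constraint satisfaction problems such as planted NAE-3SAT.

\subsection{Belief Propagation and the Stable Fixed Point Barrier}

Belief propagation (BP) has a trivial state, in which every variable reports its prior. When this state is a fixed point, the cavity method predicts that inference is tractable if the fixed point is unstable and intractable if it is stable \cite{KZ09,DKMZ11}. Stability is governed by the spectral radius $\lambda$ of a constant-size operator $L$. In the example above, $\lambda=d\epsilon^2$. The main theorem of Liu, Mohanty and Raghavendra \cite{LMR21} confirms the algorithmic half of the prediction for every observation model.

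\begin{theorem}[informal; see Theorem~\ref{thm:main}]
If $\lambda>1$, then a polynomial-time spectral algorithm solves detection and weak recovery with probability $1-o(1)$.
\end{theorem}

The proof in \cite{LMR21} bounds the eigenvalues of centered nonbacktracking powers by the trace method. This involves conditioning away small subgraphs with two cycles, cutting closed walks into trails to control noncommuting weights, and counting the shapes of walks. Recovery then needs a descent argument over the eigenvectors of many different powers. The proof given here has none of these steps. It uses no result of \cite{LMR21}, and beyond textbook probability its only external input is the matrix Bernstein inequality.

\subsection{Related Work}

\paragraph{Nonbacktracking spectra.}
Spectral algorithms based on linearized BP were proposed in \cite{KMM13} and analyzed for block models in \cite{BLM18}. The analysis has been extended to weighted graphs \cite{SM22}, uniform hypergraphs \cite{SZ22} and, recently, non-uniform hypergraphs \cite{FSZ26}. Like \cite{LMR21}, these analyses control the bulk of the spectrum by high traces. For graphs, Dong and McKenzie \cite{DM26b} reach the threshold with eigenvectors of the Bethe Hessian, building on a separate count of its outliers \cite{DM26a}.

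\paragraph{Long paths and cycles.}
A second route estimates $x_ux_v$ from weighted counts of paths of length $\Theta(\log n)$ \cite{MNS18,AS18,HS17}. The simplest version we know is due to Hopkins and Steurer \cite{HS17}, who treat block models. It needs second moments for self-avoiding walks long enough to intersect, color coding to evaluate the counts, and a convex program to round them. Detection alone in block models can also be done by counting short cycles \cite{MNS15}. The information-theoretic relation between detection and recovery in planted factor graphs is studied in \cite{MSS25}.

\paragraph{Sources of our ingredients.}
The model and the operator $L$ are taken from \cite{LMR21}, where the construction of $L$ is credited to ideas of \cite{BC19}. Our tree calculation is the second moment argument of Kesten and Stigum \cite{KS66} with matrix weights. That it survives heavy noise on the leaves is known from robust reconstruction \cite{JM04}, and local algorithms that start from a few revealed labels are studied in \cite{KMS14}. The coupling with a tree is standard \cite{MNS15,BLM18}. Holding out edges is also a familiar device \cite{LZ14,AS15,HS17}; in particular, Abbe and Sandon \cite{AS15} count held-out edges between neighborhoods. Removing the coordinates on which a projector has a large diagonal entry comes from the robust algorithm of Mohanty, Raghavendra and Wu \cite{MRW24}.

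The step we have not found in earlier work is to replace the revealed labels by the \emph{linear span} of all their possible effects, and to compress the held-out observations to that span.

\subsection{Technical Overview}

We describe the argument for two communities. Set aside a small constant fraction of the edges, so that the remaining graph still has $d\epsilon^2>1$. Fix a set $S$ of $\eta n$ \emph{seeds}, and let $P[u,v]$ count nonbacktracking walks of length $m$ from $u$ to $v$ in the remaining graph.

Suppose for a moment that we knew the signs of the seeds, and put $y_u=\sum_{v\in S}P[u,v]x_v$. On the tree that approximates the neighborhood of $u$, this sum has mean $\eta(d\epsilon)^m x_u$ and variance $O(\eta d^m+\eta^2(d\epsilon)^{2m})$. So $y$ has constant correlation with $x$ once $\eta(d\epsilon^2)^m\ge1$. For $\eta=\log^{-3}n$, a depth of $m=O(\log\log n)$ is enough.

We do not know the signs of the seeds. But whatever they are, $y$ lies in the span $U$ of the columns of $P$ indexed by $S$. We can compute $U$, and $\dim U\le\eta n$.

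Now consider the centered adjacency matrix of the held-out edges. It is a constant multiple of $xx^\top/n$ plus noise that is independent of $U$. On $\R^n$ the noise is much larger than the signal. After compression to $U$ the signal still has norm $\Omega(1)$, because $U$ contains $y$. The noise drops to $O(\sqrt{\delta\log n}+\delta\log n)$ by matrix Bernstein, where $\delta$ bounds the diagonal of the projector onto $U$. This diagonal has average at most $\eta$, so we get $\delta=\log^{-2}n$ by ignoring $o(n)$ coordinates. Hence the compressed matrix is the compressed signal up to $o(1)$. Its norm solves detection, and its top singular vector solves recovery.

In the general model, walks are weighted by products of matrices, and an eigenvector of $L$ specifies how the seed labels enter. Nothing else of substance changes.

\subsection{Discussion and Future Work}

We reprove the algorithmic theorem of \cite{LMR21} with a different spectral algorithm. Their eigenvalue bound for nonbacktracking powers is of independent interest, and we neither use nor reprove it. We also make no attempt to optimize the running time or the correlation. The depth $m$ has to grow only because of the logarithm in matrix Bernstein, and it would be interesting to know whether a constant depth suffices for an algorithm of this form.

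\section{Preliminaries}

The model is fixed as $n\to\infty$, and implicit constants depend only on the model. ``With high probability'' (whp) means with probability $1-o(1)$. Unadorned norms are Euclidean norms of vectors and operator norms of matrices.

\subsection{Observation Model}\label{sec:model}

\begin{definition}
An \emph{observation model} $\Model$ consists of the following data.
\begin{itemize}
\item A finite set $T$ of variable types with a positive distribution $\TD$, and a prior $\Prior_\tau$ on the colors $[q]$ for each $\tau\in T$. A \emph{label} is a pair $(\tau,c)$. We write $\pi(\tau,c)=\TD(\tau)\Prior_\tau(c)$, and $\Sigma$ for the support of $\pi$.
\item Finitely many factor types $i$. Each has an arity $k_i$, a class $\Cl(i)\in T^{k_i}$, and a function $\phi_i:\Sigma^{k_i}\to[0,\infty)$ that vanishes unless its arguments have the types $\Cl(i)$.
\end{itemize}
The variables $v\in[n]$ receive independent labels $\sigma_v=(\tau(v),c(v))\sim\pi$. A \emph{potential factor} $e$ is a factor type $i$ together with a tuple $(e[1],\dots,e[k_i])$ of distinct variables. Given the labels, each potential factor is present independently with probability
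\[
\phi_i(\sigma_{e[1]},\dots,\sigma_{e[k_i]})\,/\,n^{k_i-1}.
\]
An algorithm sees the variable types and the present factors. The \emph{null model} $\Model^\times$ is obtained by replacing each $\phi_i$, on its class, by its average over colors drawn from the priors.
\end{definition}

A factor type that applies to several tuples of variable types can be split into one factor type per tuple, so fixing the class loses no generality.

Let $w_i=\E_{\pi^{\otimes k_i}}\phi_i$, and discard factor types with $w_i=0$. The labels on a typical factor of type $i$ have the law
\[
\mu_i(x_1,\dots,x_{k_i})=w_i^{-1}\,\phi_i(x_1,\dots,x_{k_i})\prod_j\pi(x_j).
\]
The model is \emph{balanced} if, for all $i$ and $a$, the color of $x_a$ under $\mu_i$ has the prior law $\Prior_{\Cl(i)_a}$. This is the condition for the trivial state to be a fixed point of BP. It is the standing assumption of the theorem, since stability is not defined without it. Factors of arity one play no part below, so we ignore them and assume $k_i\ge2$.

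\subsection{The local distributions of $\Model$}

For a label $x=(\tau,c)$, define $\xi(x)\in\R^\Sigma$ by
\[
\xi(x)_{(\tau',\alpha)}=\Ind[\tau'=\tau]\,\frac{\Ind[c=\alpha]-\Prior_\tau(\alpha)}{\sqrt{\Prior_\tau(\alpha)}},
\]
and write $\xi_v=\xi(\sigma_v)$ and $\Gamma=\E_{x\sim\pi}\,\xi(x)\xi(x)^\top$. We group the coordinates of $\R^\Sigma$ into blocks by type. The vector $\xi(x)$ is supported on the block of its type and has mean zero under each prior. Expanding the inner product gives, for $x=(\tau,c)$,
\begin{equation}\label{eq:kernel}
\xi(x)^\top\xi(x')=\frac{\Ind[x'=x]}{\Prior_\tau(c)}-\Ind[x'\text{ has type }\tau].
\end{equation}

A \emph{step} is a triple $s=(i,a,b)$, where $a\ne b$ are positions in factor type $i$. It leads from the type $\tau_s=\Cl(i)_a$ to the type $\tau'_s=\Cl(i)_b$. Put
\[
M_s=\E_{\mu_i}\big[\xi(x_a)\xi(x_b)^\top\big],\qquad
d_s=\frac{w_i}{\TD(\tau_s)},\qquad
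\kappa_s=\frac{w_i}{\TD(\tau_s)\TD(\tau'_s)}.
\]
The matrix $M_s$ is supported on the block $(\tau_s,\tau_s')$, and reversing the step transposes it.

\begin{lemma}\label{lem:local}
In a balanced model, the following hold for every step $s=(i,a,b)$ and all labels $x,x'$.
\begin{enumerate}
\item[(a)] $M_s^\top\xi(x)$ equals $\E_{\mu_i}[\xi(x_b)\mid x_a=x]$ if $x$ has type $\tau_s$, and is zero otherwise.
\item[(b)] $\E_{\pi^{\otimes k_i}}[\phi_i\mid x_a=x,\,x_b=x']=\kappa_s\big(\Ind[x,x'\text{ have types }\tau_s,\tau_s']+\xi(x)^\top M_s\,\xi(x')\big)$.
\item[(c)] $\Gamma M_s\Gamma=\TD(\tau_s)\TD(\tau'_s)\,M_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a type does not match, all terms in (a) or (b) vanish. Otherwise, let $p,p'$ be the prior probabilities of the colors of $x,x'$. By balance, $\mu_i(x_a=x)=p$, $\mu_i(x_b=x')=p'$ and $\E_{\mu_i}\xi(x_b)=0$. So \eqref{eq:kernel} gives
\[
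M_s^\top\xi(x)=\E_{\mu_i}\Big[\xi(x_b)\Big(\frac{\Ind[x_a=x]}{p}-1\Big)\Big]=\E_{\mu_i}[\xi(x_b)\mid x_a=x],
\]
which is (a). In the same way, $1+\xi(x)^\top M_s\xi(x')=\mu_i(x_a=x,x_b=x')/(pp')$. The left side of (b) equals $w_i\,\mu_i(x_a=x,x_b=x')/(\pi(x)\pi(x'))$, so (b) follows. Finally, \eqref{eq:kernel} gives $\Gamma\xi(x)=\TD(\tau)\xi(x)$ for $x$ of type $\tau$, which implies (c).
\end{proof}

\subsection{The stability condition}

Define an operator on $\Sigma\times\Sigma$ matrices by
\[
L(V)=\sum_s d_s\,M_sVM_s^\top,
\]
and let $\lambda$ be its spectral radius. Let $\Delta$ be the diagonal matrix with entry $\TD(\tau)$ at $(\tau,c)$. Put $\ip{V,V'}_\Delta=\Tr(V^\top\Delta V')$, with norm $\|\cdot\|_\Delta$. Since $\Delta M_s=\TD(\tau_s)M_s$,
\begin{equation}\label{eq:selfadj}
\ip{V,L(V')}_\Delta=\sum_{s=(i,a,b)} w_i\Tr\big(V^\top M_sV'M_s^\top\big).
\end{equation}
Reversing every step shows that this is symmetric in $V$ and $V'$. So $L$ is self-adjoint. In particular, $\|L(V)\|_\Delta\le\lambda\|V\|_\Delta$ for all $V$, and one of $\pm\lambda$ is an eigenvalue.

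To compare with \cite{LMR21}, let $D_\tau=\mathrm{Diag}(\Prior_\tau)$. Their BP derivative $\overline{\mathbf M}_{i,a\mid b}$ has entries $\mu_i(x_a=x\mid x_b=x')-\mu_i(x_a=x)$, so the nonzero block of $M_s$ is $D_{\tau_s}^{-1/2}\,\overline{\mathbf M}_{i,a\mid b}\,D_{\tau'_s}^{1/2}$. Also, $d_s$ is the limiting mean number of type-$i$ factors that contain a given variable of type $\tau_s$ in position $a$. They call the fixed point \emph{unstable} if $\lim_\ell\alpha_\ell^{1/2\ell}>1$. Here $\alpha_\ell$ is the expected sum, over paths of length $\ell$ from the root of the local tree, of the squared Frobenius norm of the product of derivatives along the path. Up to a bounded factor, $\alpha_\ell$ equals
\[
\sum_{s_1,\dots,s_\ell}\TD(\tau_{s_1})\,d_{s_1}\cdots d_{s_\ell}\,\|M_{s_1}\cdots M_{s_\ell}\|_F^2=\ip{I,L^\ell(I)}_\Delta\le\lambda^\ell\,\|I\|_\Delta^2 .
\]
Thus their hypothesis implies $\lambda>1$, and this is all we use.

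\subsection{Efficient recovery and detection}

Let $\chi^{\tau,\alpha}\in\R^n$ be the centered indicator $\chi^{\tau,\alpha}[v]=\Ind[\tau(v)=\tau]\,(\Ind[c(v)=\alpha]-\Prior_\tau(\alpha))$. The following contains the two theorems of \cite[Section 2.8]{LMR21}.

\begin{theorem}\label{thm:main}
Let $\Model$ be a balanced observation model with $\lambda>1$. There is a deterministic polynomial-time spectral algorithm with the following guarantees.
\begin{enumerate}
\item \emph{(Detection.)} Whp it answers ``planted'' on a sample from $\Model$ and ``null'' on a sample from $\Model^\times$.
\item \emph{(Weak recovery.)} On a sample from $\Model$, whp it outputs a unit vector $z\in\R^n$ such that $\ip{z,\chi^{\tau,\alpha}}\ge\Omega(\sqrt n)$ for some type $\tau$ and color $\alpha$.
\end{enumerate}
\end{theorem}

\section{A spectral distinguishing algorithm}\label{sec:alg}

We first choose some constants. Fix an integer $K$ such that $\gamma=1-1/K$ satisfies $\gamma\lambda>1$. Fix a matrix $Q\ne0$ with
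\[
\gamma L(Q)=\theta Q,\qquad |\theta|=\gamma\lambda>1 .
\]
Since $Q$ is in the image of $L$, it is block diagonal. By \eqref{eq:selfadj},
\[
0\ne\ip{Q,L(Q)}_\Delta=\sum_{s=(i,a,b)} w_i\Tr\big(M_s\,(QM_sQ^\top)^\top\big),
\]
so some step $s^*$ has $QM_{s^*}Q^\top\ne0$. After renumbering the positions of one factor type, we may assume $s^*=(i^*,1,2)$. Write $M=M_{s^*}$, $\kappa=\kappa_{s^*}$, $\tau_1=\tau_{s^*}$ and $\tau_2=\tau'_{s^*}$. Finally, set
\[
\eta=\log^{-3}n,\qquad \delta=\log^{-2}n,\qquad m=\Big\lceil\frac{\log(1/\eta)}{\log|\theta|}\Big\rceil=O(\log\log n),
\]
and let $S=\{1,\dots,\lfloor\eta n\rfloor\}$ and $W=\{v\in[n]:v\equiv0\pmod K\}$. The elements of $S$ are the \emph{seeds}.

A \emph{nonbacktracking walk} of length $m$ is a sequence $v_0,e_1,v_1,\dots,e_m,v_m$ in which $v_{j-1},v_j$ are distinct variables of the factor $e_j$, and $e_j\ne e_{j+1}$. Its \emph{weight} is $M_{s_1}\cdots M_{s_m}$, where the step $s_j$ records the type of $e_j$ and the positions of $v_{j-1}$ and $v_j$ in it.

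\paragraph{The algorithm.}
\begin{enumerate}
\item Let $G_1$ consist of the present factors $e$ with $e[1]\not\equiv e[2]\pmod K$. Let $P[u,v]\in\R^{\Sigma\times\Sigma}$ be the total weight of the nonbacktracking walks of length $m$ from $u$ to $v$ in $G_1$.
\item Let $U\subseteq\R^W$ be the span of the vectors $(P[u,v]_{x,x'})_{u\in W}$, over all $v\in S$ and $x,x'\in\Sigma$. Let $\Pi$ be the orthogonal projector onto $U$. Let $D$ be the diagonal matrix with $D_{uu}=\Ind[\Pi_{uu}\le\delta]$.
\item For $u,v\in W$, let $A[u,v]$ be the number of present factors of type $i^*$ with $e[1]=u$ and $e[2]=v$. Put $\underline A[u,v]=A[u,v]-\frac\kappa n\Ind[\tau(u)=\tau_1,\ \tau(v)=\tau_2]$, and
\[
Z=\Pi D\,\underline A\,D\Pi .
\]
\item Answer ``planted'' if $\|Z\|>\log^{-1/4}n$, and ``null'' otherwise. For recovery, output a top left singular vector of $Z$, extended by zeros outside $W$.
\end{enumerate}

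Let $X\in\R^{W\times\Sigma}$ be the hidden matrix with rows $\xi_u^\top$. Its entries are bounded, so $\|X\|_F=O(\sqrt n)$. The analysis rests on two propositions, proved in Sections~\ref{sec:planted} and~\ref{sec:eig}. The first says that $U$ sees the hidden coloring. The second says that $Z$ has almost no noise.

\begin{proposition}\label{prop:signal}
Under $\Model$, whp there is a matrix $Y\in\R^{W\times\Sigma}$ whose columns lie in $U$, such that $\|Y\|_F^2=O(n)$ and $Y^\top X/|W|=Q\Gamma+o(1)$.
\end{proposition}

\begin{proposition}\label{prop:noise}
Under $\Model$, whp $\big\|Z-\frac\kappa n\,\Pi XMX^\top\Pi\big\|=O(\log^{-1/2}n)$. Under $\Model^\times$, whp $\|Z\|=O(\log^{-1/2}n)$.
\end{proposition}

\begin{corollary}\label{cor:outlier}
Under $\Model$, whp $\|Z\|=\Omega(1)$.
\end{corollary}

\begin{proof}
Since $\Pi Y=Y$, Proposition~\ref{prop:signal} and Lemma~\ref{lem:local}(c) give
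\[
|W|^{-2}\,Y^\top\big(\Pi XMX^\top\Pi\big)Y=Q\Gamma M\Gamma Q^\top+o(1)=\TD(\tau_1)\TD(\tau_2)\,QMQ^\top+o(1).
\]
The limit is a fixed nonzero matrix, and $\|Y\|^2=O(n)$. Hence $\|\Pi XMX^\top\Pi\|=\Omega(n)$, and Proposition~\ref{prop:noise} finishes the proof.
\end{proof}

Corollary~\ref{cor:outlier} and the second half of Proposition~\ref{prop:noise} prove the detection part of Theorem~\ref{thm:main}.

In proving the propositions we use one property of the labels. The \emph{mark} of a variable is its label together with a bit that says whether it is a seed. Let $\tilde\pi=\pi\otimes\mathrm{Bernoulli}(\eta)$. Call the labels \emph{regular} if, for every mark $\tilde x$, each residue class modulo $K$ contains $\tilde\pi(\tilde x)\,n/K\pm n^{2/3}$ variables with that mark. By Chebyshev's inequality, the labels are regular whp.

\subsection{Implementation details}

The matrix $P$ is computed by dynamic programming over the length of the walk, remembering the last factor and variable. The rest is linear algebra, so the running time is polynomial.

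Exact real arithmetic is not needed. One may round $\kappa$ and the entries of the $M_s$ to rationals within $1/n$, and then compute $\Pi$ and $Z$ exactly. The proof of Proposition~\ref{prop:noise} applies to the rounded subspace, and $\underline A$ moves by $O(1/n)$ in norm. Each row of the matrix $Y$ in \eqref{eq:Y} is whp a sum over $n^{o(1)}$ walks and moves by $n^{-1+o(1)}$, so Proposition~\ref{prop:signal} is unaffected as well. It suffices to know $\|Z\|$ within a factor of two, and to output any unit vector $z\in U$ with $\|Z^\top z\|\ge\|Z\|/2$.

\section{Statistics for the planted model}\label{sec:planted}

We prove Proposition~\ref{prop:signal} for the matrix $Y$ with rows $Y_u^\top$, where
\begin{equation}\label{eq:Y}
Y_u=\frac{1}{\eta\,\theta^m}\sum_{v\in S}P[u,v]\,Q\,\xi_v\qquad(u\in W).
\end{equation}
Each column of $Y$ is a linear combination of the vectors that span $U$. It remains to estimate $Y^\top X$ and $\|Y\|_F$, which we do first on a tree.

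\subsection{Statistics on the tree}

Let $\Tree$ be the following random factor tree. The root $o$ has a mark drawn from $\tilde\pi$. A variable with label $x$ of type $\tau$ has, for each pair $(i,a)$ with $\Cl(i)_a=\tau$, a $\mathrm{Poisson}(\gamma w_i/\TD(\tau))$ number of child factors of type $i$, in which it occupies position $a$. The other variables of such a factor are its \emph{children}. Their labels are drawn from $\mu_i(\,\cdot\mid x_a=x)$, and each is a seed with probability $\eta$. All these choices are independent.

Write $s(u,v)$ for the step from $u$ to its child $v$. A variable of type $\tau_s$ has on average $\gamma d_s$ children with step $s$, whatever its color. Define
\[
y_u^{0}=\eta^{-1}\,\Ind[u\text{ is a seed}]\;Q\xi_u,\qquad
y_u^{t}=\theta^{-1}\sum_{v\text{ child of }u}M_{s(u,v)}\,y_v^{t-1}.
\]
Unrolling the recursion shows that $y_o^m$ is the expression \eqref{eq:Y} evaluated at the root of $\Tree$.

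\begin{lemma}\label{lem:tree}
We have $\E[y_o^t\mid\sigma_o]=Q\xi_o$ for all $t\ge0$, and $\E\|y_o^m\|^2=O(1)$.
\end{lemma}

\begin{proof}
The first claim is clear for $t=0$. By induction and Lemma~\ref{lem:local}(a),
\[
\E[y_o^t\mid\sigma_o]=\theta^{-1}\sum_s\gamma d_s\,M_sQM_s^\top\xi_o=\theta^{-1}\gamma L(Q)\,\xi_o=Q\xi_o .
\]

For the second claim, note that $y_u^t$ is supported on the block of the type of $u$. So the $\tau$-th diagonal block of
\[
V_t=\sum_{\tau\in T}\E\big[y_o^t(y_o^t)^\top\bigm|\tau(o)=\tau\big]
\]
is the second moment of $y_o^t$ given $\tau(o)=\tau$. Expand $y_o^t(y_o^t)^\top$ as a sum over ordered pairs $(v,v')$ of children of $o$.

Consider the terms with $v=v'$. Given only the type of $o$, a child with step $s$ has type $\tau_s'$ and, by balance, a color distributed as the prior. So these terms contribute
\[
\theta^{-2}\sum_s\gamma d_s\,M_sV_{t-1}M_s^\top=\theta^{-2}\gamma\,L(V_{t-1})
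\]
to $V_t$. For $v\ne v'$, condition on the child factors of $o$ and the labels of their variables. Then $y_v^{t-1}$ and $y_{v'}^{t-1}$ are independent, with bounded means $Q\xi_v$ and $Q\xi_{v'}$. The expected number of pairs is $O(1)$, so these terms contribute $O(1)$, uniformly in $t$ and $n$. Since $\theta^{-2}\gamma\lambda=|\theta|^{-1}$,
\[
\|V_t\|_\Delta\le|\theta|^{-1}\,\|V_{t-1}\|_\Delta+O(1).
\]
Also $\|V_0\|_\Delta=O(1/\eta)$. Therefore $\|V_m\|_\Delta=O(1+|\theta|^{-m}/\eta)=O(1)$, by the choice of $m$. Finally, $\E\|y_o^m\|^2\le\Tr V_m$.
\end{proof}

\subsection{From the tree to the factor graph}

The \emph{$m$-neighborhood} of a variable $u$ is the rooted, marked factor graph formed by $u$ and all factors that contain a variable fewer than $m$ steps from $u$. The next lemma is the usual tree approximation. Its proof is in Appendix~\ref{app:coupling}.

\begin{lemma}\label{lem:transfer}
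Let $F=F_n$ be a function of the isomorphism class of an $m$-neighborhood, with $|F|\le n^{1/10}$. Under $\Model$, whp
\[
\frac1{|W|}\sum_{u\in W}F(G_1,u)=\E F(\Tree,o)+o(1).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:signal}]
Given the labels, the degree of a variable is a sum of independent indicators with mean $O(1)$. By the Chernoff bound, whp all degrees are at most $\log n$. In that case at most $(O(\log n))^m=n^{o(1)}$ walks of length $m$ start at any variable, and $\|Y_u\|\le n^{o(1)}$ for all $u$. So whp no $Y_u$ is changed by the truncation
\[
\widehat y=y\cdot\Ind[\|y\|\le n^{1/20}].
\]

Both $\|\widehat Y_u\|^2$ and the entries of $\widehat Y_u\xi_u^\top$ are functions of the $m$-neighborhood of $u$ bounded by $n^{1/10}$, so Lemma~\ref{lem:transfer} applies to them. On the tree, with $y=y_o^m$, Lemma~\ref{lem:tree} gives
\[
\E\|\widehat y\|^2=O(1),\qquad \E\,y\xi_o^\top=Q\Gamma,\qquad \E\|y-\widehat y\|\le n^{-1/20}\,\E\|y\|^2=o(1).
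\]
Hence whp $\sum_{u\in W}\|Y_u\|^2=O(n)$ and $|W|^{-1}\sum_{u\in W}Y_u\xi_u^\top=Q\Gamma+o(1)$.
\end{proof}

\section{Singular value bounds}\label{sec:eig}

\begin{fact}[Matrix Bernstein {\cite[Theorem 1.6]{Tro12}}]
Let $B_1,B_2,\dots$ be finitely many independent $N\times N$ random matrices with mean zero and $\|B_j\|\le R$. Suppose $\|\sum_j\E B_jB_j^\top\|\le\nu$ and $\|\sum_j\E B_j^\top B_j\|\le\nu$. Then for all $t>0$,
\[
\Pr\Big[\Big\|\sum_jB_j\Big\|\ge t\Big]\le2N\exp\Big(-\frac{t^2/2}{\nu+Rt/3}\Big).
\]
\end{fact}

\begin{proof}[Proof of Proposition~\ref{prop:noise}]
Condition on regular labels and on $G_1$. This fixes $X$, $\Pi$ and $D$. The potential factors counted by $A$ have $e[1]\equiv e[2]\pmod K$, so they remain independent with their original probabilities $p_e$. The only property of $U$ that we use is $\dim U\le|\Sigma|^2\eta n$. We treat $\Model$ first.

\paragraph{The mean.}
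For distinct $u,v\in W$, sum $p_e$ over the remaining variables of $e$. By regularity,
\[
\E A[u,v]=\frac1n\Big(\E_{\pi^{\otimes k_{i^*}}}[\phi_{i^*}\mid x_1=\sigma_u,\ x_2=\sigma_v]+O(n^{-1/3})\Big).
\]
By Lemma~\ref{lem:local}(b), the matrices $\E\underline A$ and $\frac\kappa nXMX^\top$ therefore differ by $O(n^{-4/3})$ off the diagonal. They differ by $O(1/n)$ on the diagonal. So their difference has norm $O(n^{-1/3})$.

Since $\sum_u\Pi_{uu}=\dim U$, the matrix $D$ deletes at most $|\Sigma|^2\eta n/\delta=O(n/\log n)$ coordinates. The rows of $X$ are bounded, so $\|X-DX\|_F=O(\sqrt{n/\log n})$. Together these estimates give
\[
\Big\|\E Z-\frac\kappa n\,\Pi XMX^\top\Pi\Big\|=O(\log^{-1/2}n).
\]

\paragraph{The fluctuation.}
Let $g_u$ be the $u$-th column of $\Pi D$. Then $\|g_u\|^2=D_{uu}\Pi_{uu}\le\delta$ and $\sum_ug_ug_u^\top=\Pi D\Pi\preceq I$. We have
\[
Z-\E Z=\sum_eB_e,\qquad B_e=\big(\Ind[e\text{ is present}]-p_e\big)\,g_{e[1]}\,g_{e[2]}^\top,
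\]
where $e$ ranges over the potential factors counted by $A$. Clearly $\|B_e\|\le\delta$. Since $\E A[u,v]\le C/n$ for a constant $C$,
\[
\sum_e\E B_eB_e^\top\preceq\frac Cn\sum_{u,v\in W}\|g_v\|^2\,g_ug_u^\top\preceq C\delta\,I,
\]
and likewise for $\sum_e\E B_e^\top B_e$. Apply matrix Bernstein with $R=\delta$, $\nu=C\delta$ and $t=2\sqrt{C/\log n}$. It gives $\|Z-\E Z\|\le t$ except with probability $2n\exp(-(2-o(1))\log n)=o(1)$.

\paragraph{The null model.}
$\Model^\times$ is itself a balanced observation model with the same $w_i$, and hence the same $\kappa$. In it the colors on a factor are independent, so its step matrices are zero. The argument above thus applies with $0$ in place of $M$.
\end{proof}

\section{Weak Recovery}

We now prove the second part of Theorem~\ref{thm:main}. Work on the event of Proposition~\ref{prop:noise} and Corollary~\ref{cor:outlier}. Let $z\in U$ be a unit vector with $\|Z^\top z\|\ge\|Z\|/2$. A top left singular vector of $Z$ qualifies, because $Z\ne0$ has its image in $U$. Since $\Pi z=z$,
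\[
\Omega(1)\le\|Z^\top z\|\le\frac\kappa n\,\|X\|\,\|M\|\,\|X^\top z\|+o(1).
\]
As $\|X\|=O(\sqrt n)$, we get $\|X^\top z\|=\Omega(\sqrt n)$. The column $(\tau,\alpha)$ of $X$ is the restriction of $\chi^{\tau,\alpha}/\sqrt{\Prior_\tau(\alpha)}$ to $W$. So, after extending $z$ by zeros, $|\ip{z,\chi^{\tau,\alpha}}|=\Omega(\sqrt n)$ for some $\tau$ and $\alpha$. Finally, $\sum_\alpha\chi^{\tau,\alpha}=0$. Hence, at the cost of a factor $q$, we can choose $\alpha$ so that the inner product is positive. This completes the proof of Theorem~\ref{thm:main}.\qed

\appendix
\section{Proof of Lemma~\ref{lem:transfer}}\label{app:coupling}

Condition on regular labels, and let $u,u'$ be independent uniform elements of $W$. We claim that their $m$-neighborhoods in $G_1$ can be coupled with those of the roots of two independent copies of $\Tree$, so that they agree except with probability $n^{-1/3+o(1)}$. Given the claim, put $\bar F=F-\E F(\Tree,o)$. Then
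\[
\E\Big(\frac1{|W|}\sum_{v\in W}\bar F(G_1,v)\Big)^2=\E\big[\bar F(G_1,u)\,\bar F(G_1,u')\big]\le O(n^{1/5})\cdot n^{-1/3+o(1)}=o(1),
\]
and the lemma follows from Markov's inequality.

To prove the claim, note first that by regularity the roots are distinct and their marks can be coupled with those of the tree roots, except with probability $O(n^{-1/3})$. Now explore both neighborhoods breadth first. To \emph{process} a variable $v$ at depth less than $m$, examine all potential factors of $G_1$ that contain $v$ and have not been examined yet. Suppose that the coupling has succeeded so far, and that at most $n^{2/3}$ variables have been discovered.

The probability that a newly found factor contains a discovered variable other than $v$ is $O(n^{2/3}/n)$. The probability that two newly found factors share a variable other than $v$ is $O(1/n)$.

Sort the potential factors whose other variables are all undiscovered by their type $i$, the position $a$ of $v$, and the marks $(\tilde x_j)_{j\ne a}$ of the other variables. There are $O(1)$ groups. By regularity, a group has size
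\[
n^{k_i-1}\Big(\gamma\prod_{j\ne a}\tilde\pi(\tilde x_j)+O(n^{-1/3})\Big).
\]
The factor $\gamma$ appears because one of the positions $1,2$ differs from $a$, and the variable in that position, if chosen last, must avoid one residue class. Each member of the group is present independently with probability $\phi_i(x_1,\dots,x_{k_i})/n^{k_i-1}=O(1/n)$, where $x_a=\sigma_v$ and $x_j$ is the label in $\tilde x_j$.

We have $d_{\mathrm{TV}}(\mathrm{Bin}(N,p),\mathrm{Poisson}(r))\le Np^2+|Np-r|$. So the numbers of present factors in the groups are within total variation distance $O(n^{-1/3})$ of independent Poisson variables with means
\[
\gamma\,\phi_i(x_1,\dots,x_{k_i})\prod_{j\ne a}\tilde\pi(\tilde x_j).
\]
This is exactly the offspring law of $\Tree$. Indeed, if $x_a$ has type $\tau=\Cl(i)_a$, balance gives
\[
\frac{w_i}{\TD(\tau)}\,\mu_i(x_1,\dots,x_{k_i}\mid x_a)=\phi_i(x_1,\dots,x_{k_i})\prod_{j\ne a}\pi(x_j).
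\]

Thus processing one variable breaks the coupling with conditional probability $O(n^{-1/3})$. Let $N^*$ be the number of variables in the two trees up to depth $m$. Then $\E N^*\le O(1)^m=n^{o(1)}$. The total failure probability is at most $O(n^{-1/3})\,\E N^*+\Pr[N^*>n^{2/3}]\le n^{-1/3+o(1)}$, as claimed.\qed

\end{document}
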